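\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,booktabs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheor{remark}[theorem]{Remark}
\newtheorem{innermain}{Theorem}
\newenvironment{maintheorem}[1]
  {\renewcommand\theinnermain{#1}\innermain}{\endinnermain}
\numberwithin{equation}{section}

\newcommand{\Aff}{\mathbb{A}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\NN}{\mathscr{N}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\What}{\widehat{W}}
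\newcommand{\sn}{\mathrm{sn}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Lie}{Lie}

\title{Every connected commutative affine group is a Jacobian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the affine algebraic groups that occur as Jacobians of projective curves over an algebraically closed field. Every smooth connected commutative affine group occurs, and the curve may be taken irreducible and Cohen--Macaulay. In positive characteristic nilpotents cannot be avoided: we prove that the unipotent part of the Jacobian of a reduced curve is always isomorphic to a product of Witt groups, whose lengths are the sizes of the Jordan blocks of a Frobenius operator. We also find the least dimension in which a Witt group of given length can appear as a factor.
\end{abstract}

\maketitle
\tableofcontents

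\section{Introduction}

Jacobians of singular curves have been a basic source of commutative algebraic groups since the work of Rosenlicht and Serre \cite{serre}. Let $k$ be an algebraically closed field. The Jacobian of a projective curve over $k$ is an extension of an abelian variety by the product of a torus and a unipotent group \cite[\S9.2]{blr}. The abelian variety comes from the normalization, and the torus from the way in which branches meet. The unipotent group comes from the finer structure of the singularities and from nilpotents. In characteristic zero it is determined by its dimension, but in characteristic $p$ it is not.

This paper answers two questions about it. Which unipotent groups occur? And given a reduced curve, which group does one get?

\begin{definition}
A \textbf{curve} is a projective $k$-scheme of pure dimension one. Its \textbf{Jacobian} is the smooth connected commutative group $\Pic^0_X$. The \textbf{unipotent part} $U(X)$ is the largest smooth connected unipotent subgroup of $\Pic^0_X$.
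\end{definition}

In characteristic $p$, every smooth connected commutative unipotent group is isogenous to a product of the groups $W_m$ of Witt vectors of length $m$ \cite[Ch.~VII]{serre}. There are far more isomorphism classes than isogeny classes.

\begin{example}\label{ex:Ul}
Let $s(x,x')=(x^p+x'^p-(x+x')^p)/p\in\ZZ[x,x']$. For $l\geq0$, let $U_l$ be $\Aff^2$ with the group law
\[
 (x,y)+(x',y')=\bigl(x+x',\ y+y'+s(x,x')^{p^l}\bigr).
\]
Multiplication by $p$ is $(x,y)\mapsto(0,x^{p^{l+1}})$, and its kernel has multiplicity $p^{l+1}$. So these groups are pairwise non-isomorphic, and only $U_0=W_2$ is a product of Witt groups.
\end{example}

Our main result says that there is no restriction at all on an affine Jacobian.

\begin{maintheorem}{I}[see Theorem \ref{thm:realization}]
Let $G$ be a smooth connected commutative affine group over $k$. There is an irreducible Cohen--Macaulay curve $X$ with $H^0(X,\OO_X)=k$ and
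\[
 \Pic^0_X\cong G.
\]
If $G$ is unipotent, one may take $X_{\mathrm{red}}=\PP^1$.
\end{maintheorem}

We stress that $G$ is the whole Jacobian, with no auxiliary factor and no isogeny. In particular $X$ has arithmetic genus $\dim G$, so every $U_l$ is the Jacobian of a curve of genus two.

Reduced curves behave very differently. Suppose that $k$ has characteristic $p$ and that $X$ is reduced, and let $X^{\sn}$ be its seminormalization. The map $f\mapsto f^p$ induces a nilpotent $p$-linear operator $F$ on the finite-dimensional space
\[
 \Delta(X)=H^0(X,\OO_{X^{\sn}}/\OO_X).
\]
Write $r_j$ for the rank of $F^j$ on $\Delta(X)$.

\begin{maintheorem}{II}[see Theorem \ref{thm:reduced}]
For every reduced curve $X$ there is an isomorphism
\[
 U(X)\cong\prod_{m\geq1}W_m^{\,u_m},\qquad u_m=r_{m-1}-2r_m+r_{m+1}.
\]
\end{maintheorem}

Thus reduced curves produce only finitely many unipotent groups in each dimension, and no $U_l$ with $l\geq1$ is among them. Not every product of Witt groups occurs either.

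\begin{maintheorem}{III}[see Theorem \ref{thm:bound}]
Let $X$ be a reduced curve and $n\geq1$. If $r_n>0$, then
\[
 \dim U(X)\ \geq\ 1+\frac{p^n-1}{2}\,r_n .
\]
The least value of $\dim U(X)$ for which $W_{n+1}$ is a factor of $U(X)$ is $\lfloor p^n/2\rfloor+1$. In particular $U(X)$ is a power of $\GG_a$ if $p\geq2\dim U(X)$, and this bound is sharp.
\end{maintheorem}

We do not determine exactly which sequences $(u_m)$ come from reduced curves. Nor do we consider which extensions of a nonzero abelian variety are Jacobians.

\subsection{Strategy}
Both halves of the paper rest on describing a curve by subalgebras of a finite algebra. For a finite local $k$-algebra $\Lambda$, let $\Gamma(\Lambda)$ be the algebraic group $1+\mm_\Lambda$. We collect the facts we need about these groups in Section \ref{sec:units}. A reduced singularity contributes a quotient $\Gamma(\Lambda)/\Gamma(A)$ to the Jacobian, where $A$ is \emph{one} subalgebra of $\Lambda$. In Section \ref{sec:curves} we pinch the line $\PP^1_\Lambda$ at $0$ and $\infty$ and obtain a curve with Jacobian $\Gamma(\Lambda)/\Gamma(A)\Gamma(B)$, where $A$ and $B$ are any \emph{two} subalgebras. So we must show that one subalgebra gives only Witt groups, while two give everything.

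In Section \ref{sec:equations} we present a unipotent group $U$ by generators $e_i$ and relations. If elements $c_i\in\Lambda$ are to play the role of the $e_i$, each relation becomes a Witt vector with entries in $\Lambda$. To impose the relation it suffices to write this vector as $b-a$, where $a$ has entries in $A$ and $b$ has entries in $B$.

The difficulty is that products of the $c_i$ and of the entries of $a$ then create many unwanted classes in $\Lambda/(A+B)$. In Section \ref{sec:construction} we remove them one weight at a time, by adjoining a variable $x$ to $A$ and the element $x+\xi$ to $B$ for each unwanted class $\xi$. We do this in a graded model of the group $\GG_a^n$ and then deform the model to $U$. For the deformation to keep the right dimension, the entries of $a$ have to be among the free variables. We prove that they can be, using the fact that the invariant differential forms on the Witt group are, apart from the first, not exact.

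In Section \ref{sec:reduced} we treat reduced curves. Any Jordan basis of $F$ gives an \'etale isogeny from a product of Witt groups to $U(X)$, and we show that a well-chosen one gives an isomorphism. Section \ref{sec:examples} contains examples. The last of them is a small instance of the construction of Section \ref{sec:construction}, and may be read first.

\subsection{Relation to other work}
Serre \cite[Ch.~V, \S3]{serre} used the Artin--Hasse exponential to decompose $1+tk[t]/(t^N)$ into Witt groups. This proves Theorem II for the curves defined by a modulus, and our proof starts from his idea. Penniston \cite{penniston} took up the problem of describing $U(X)$ for an arbitrary reduced curve, and proved that it is a power of $\GG_a$ when $p$ is large in terms of its dimension. Theorem II solves this problem for all $p$. That nilpotents contribute only a unipotent group to the Jacobian goes back to Oort \cite{oort}; Theorem I is a converse for thickenings of $\PP^1$. For the structure of Jacobians over imperfect fields, see \cite{overkamp}.

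Brion \cite{brion} asked which algebraic groups are Picard varieties. By pinching finite subschemes, he showed that in characteristic zero every connected commutative group is the Picard variety of a projective variety with finitely many non-normal points. In characteristic $p$ he showed that, with a few small exceptions, $W_m$ is not even isogenous to the Picard variety of such a variety. His argument goes through the quotient of the unit group of a finite algebra by that of a subalgebra. Proposition \ref{prop:one} determines the unipotent parts of these quotients up to isomorphism, and Theorem III is an obstruction of the same kind as his. Theorem I answers the analogue of his question for affine groups and schemes of dimension one, where the obstruction disappears once nilpotents are allowed.

The presentation in Section \ref{sec:equations} is a form of the structure equations of Dieudonn\'e--Cartier theory; see \cite{dg,demazure}. Killing classes by adjoining variables in order of weight is modelled on Tate's construction of resolutions \cite{tate}.

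\medskip
Throughout, $k$ is algebraically closed. It has characteristic $p>0$, except in Sections \ref{ssec:coordinates} and \ref{sec:curves} and in Theorem \ref{thm:realization}, where the characteristic is arbitrary.

\section{Unit groups of finite algebras}\label{sec:units}

\subsection{Coordinates}\label{ssec:coordinates}
Let $\Lambda$ be a finite local $k$-algebra with maximal ideal $\mm_\Lambda$.

\begin{definition}\label{def:J}
We write $\Gamma(\Lambda)$ for the algebraic group whose points in a $k$-algebra $R$ are $1+\mm_\Lambda\otimes R$. It is smooth, connected, commutative and unipotent, with Lie algebra $\mm_\Lambda$. For subalgebras $A,B\subseteq\Lambda$, we write $J(\Lambda;A,B)$ for the cokernel of the multiplication map $\Gamma(A)\times\Gamma(B)\to\Gamma(\Lambda)$.
\end{definition}

By a \textbf{filtration} of $\Lambda$ we mean a chain of ideals $\mm_\Lambda=\Lambda^1\supseteq\Lambda^2\supseteq\cdots$, eventually zero, with $\Lambda^d\Lambda^e\subseteq\Lambda^{d+e}$. The \textbf{order} of a nonzero $f\in\mm_\Lambda$ is the largest $d$ with $f\in\Lambda^d$. A basis of a filtered vector space is \textbf{adapted} if each step of the filtration is spanned by a subset of it.

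\begin{lemma}\label{lem:coordinates}
Fix a power series $\epsilon(t)\in1+t+t^2k[[t]]$. If $f_1,\dots,f_s$ is a basis of $\mm_\Lambda$ adapted to a filtration, then
\[
 \Aff^s\to\Gamma(\Lambda),\qquad(\lambda_i)\mapsto\prod_i\epsilon(\lambda_if_i)
\]
is an isomorphism of schemes.
\end{lemma}

\begin{proof}
The product is $1+\sum\lambda_if_i$ plus a combination of monomials of degree at least two in the $\lambda_jf_j$. Such a monomial has greater order than each of its factors. Hence the coefficient of $f_i$ in the product is $\lambda_i$ plus a polynomial in those $\lambda_j$ for which $f_j$ has smaller order than $f_i$. A map of this triangular form is an isomorphism.
\end{proof}

\begin{corollary}\label{cor:coordinates}
Let $A,B\subseteq\Lambda$ be subalgebras. Suppose that some adapted basis of $\mm_\Lambda$ is the disjoint union of a basis of $\mm_A$, a basis of $\mm_B$, and elements $c_1,\dots,c_n$. Then $A\cap B=k$, and
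\[
 \Aff^n\to J(\Lambda;A,B),\qquad(\lambda_i)\mapsto\prod_i\epsilon(\lambda_ic_i)
\]
is an isomorphism of schemes.
\end{corollary}

\begin{proof}
The first claim is clear. The given bases of $\mm_A$ and $\mm_B$ are adapted to the induced filtrations. Applying Lemma \ref{lem:coordinates} to $A$, $B$ and $\Lambda$, we see that the product map $\Aff^n\times\Gamma(A)\times\Gamma(B)\to\Gamma(\Lambda)$ is an isomorphism.
\end{proof}

\subsection{The Artin--Hasse pairing}\label{ssec:pairing}
We recall some standard facts on Witt vectors; see \cite[Ch.~III]{demazure}. We write $W$ for the ring scheme of Witt vectors $x=(x_0,x_1,\dots)$ over $k$, and set
\[
 [\lambda]=(\lambda,0,0,\dots),\qquad Fx=(x_0^p,x_1^p,\dots),\qquad Vx=(0,x_0,x_1,\dots).
\]
The $l$th component of $x+x'$ is $x_l+x_l'$ plus a polynomial in the earlier components. It is homogeneous of weight $p^l$ if $x_m$ and $x_m'$ are given weight $p^m$. We have $V(x)\,x'=V(x\,Fx')$ and $[\lambda]x=(\lambda x_0,\lambda^px_1,\dots)$.

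Let $\What(\mm_\Lambda)$ be the set of Witt vectors whose components lie in $\mm_\Lambda$ and are almost all zero. It is an ideal of $W(\Lambda)$, stable under $F$ and $V$. Let $E(t)\in1+t+t^2k[[t]]$ be the reduction of the Artin--Hasse series $\exp(\sum_{l\geq 0} t^{p^l}/p^l)$. Then $w\mapsto\prod_lE(w_l)$ is a homomorphism $\What(\mm_\Lambda)\to1+\mm_\Lambda$, and it takes the same value on $w$ and $Vw$. We obtain a biadditive pairing
\[
 \What(\mm_\Lambda)\times W(k)\to1+\mm_\Lambda,\qquad
 \langle w,x\rangle=\prod_lE\bigl((wx)_l\bigr),
\]
which satisfies
\begin{equation}\label{eq:adjoint}
 \langle w,Vx\rangle=\langle Fw,x\rangle,\qquad
 \langle w,Fx\rangle=\langle Vw,x\rangle,\qquad
 \langle w,[\alpha]x\rangle=\langle[\alpha]w,x\rangle
\end{equation}
for $\alpha\in k$. For $f\in\mm_\Lambda$ we have
\begin{equation}\label{eq:teich}
 \langle[f],x\rangle=\prod_lE(x_lf^{p^l}).
\end{equation}
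If $A\subseteq\Lambda$ is a subalgebra and $w\in\What(\mm_A)$, then $\langle w,x\rangle\in1+\mm_A$.

\section{Curves from pairs of subalgebras}\label{sec:curves}

In this section we show that every group $J(\Lambda;A,B)$ is a Jacobian. Fix a finite local $k$-algebra $\Lambda$ and subalgebras $A,B\subseteq\Lambda$. To allow for a torus, fix also an integral rational curve $Y$ with normalization $\nu:\PP^1\to Y$.

\begin{definition}\label{def:curve}
Let $\NN\subseteq\mm_\Lambda\otimes\OO_{\PP^1}$ be the subsheaf of sections $f$ such that $f(0)\in\mm_A$ and $f(\infty)\in\mm_B$, whenever these values are defined. It is a coherent $\OO_{\PP^1}$-submodule, closed under multiplication and nilpotent. We set
\[
 X_Y(\Lambda;A,B)=\Spec_Y(\OO_Y\oplus\nu_*\NN).
\]
\end{definition}

For $Y=\PP^1$, this is $\PP^1_\Lambda$ with its fibers over $0$ and $\infty$ pinched to $\Spec A$ and $\Spec B$.

\begin{proposition}\label{prop:curve}
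The scheme $X=X_Y(\Lambda;A,B)$ is a Cohen--Macaulay curve with $X_{\mathrm{red}}=Y$ and $H^0(X,\OO_X)=A\cap B$, and
\[
 \Pic^0_X\cong\Pic^0_Y\times J(\Lambda;A,B).
\]
\end{proposition}

\begin{proof}
The sheaf $\OO_X$ is coherent and torsion-free over $\OO_Y$, so $X$ is projective of dimension one and has no embedded points. A global section of $\NN$ is constant, so $H^0(\NN)=\mm_A\cap\mm_B$. It remains to compute the Jacobian.

Let $R$ be a $k$-algebra. The schemes $X_R$ and $Y_R$ have the same underlying space, and $\OO_{X_R}^\times=\OO_{Y_R}^\times\times\nu_*(1+\NN_R)$. The sheaf $1+\NN_R$ has a finite filtration with quasi-coherent quotients $\NN_R^i/\NN_R^{i+1}$, so it has no higher cohomology on affine open sets. Since $\nu$ is affine,
\[
 \Pic(X_R)=\Pic(Y_R)\times H^1(\PP^1_R,1+\NN_R),
\]
and we may compute the last group with the standard cover of $\PP^1_R$.

Write $\mm=\mm_\Lambda\otimes R$. Filtering by powers of $\mm$ gives a direct product decomposition
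\[
 1+\mm[z,z^{-1}]=(1+z\mm[z])\times(1+\mm)\times(1+z^{-1}\mm[z^{-1}]).
\]
The groups of sections of $1+\NN_R$ on the two charts are
\[
 (1+z\mm[z])\times\Gamma(A)(R)\quad\text{and}\quad\Gamma(B)(R)\times(1+z^{-1}\mm[z^{-1}]).
\]
Therefore $H^1(\PP^1_R,1+\NN_R)=\Gamma(\Lambda)(R)/\Gamma(A)(R)\Gamma(B)(R)$, functorially in $R$. Passing to fppf sheaves gives $\Pic_X=\Pic_Y\times J(\Lambda;A,B)$, and the second factor is connected.
\end{proof}

\section{Structure equations of unipotent groups}\label{sec:equations}

Let $U$ be a smooth connected commutative unipotent group of dimension $n\geq1$, written additively. The goal of this section is a criterion for $J(\Lambda;A,B)$ to be isomorphic to $U$.

By a homomorphism $W\to U$ we mean one that factors through some $W_m$. We use the following two facts \cite[Ch.~V, \S1]{dg}, \cite[Ch.~VII, \S2]{serre}.
\begin{itemize}
\item[(W1)] Every homomorphism $W_m\to\GG_a$ has the form $x\mapsto\sum_l\alpha_lx_0^{p^l}$ with $\alpha_l\in k$.
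\item[(W2)] Every commutative extension of $W_m$ by $\GG_a$ splits after pullback along the truncation $W_{m+1}\to W_m$.
\end{itemize}

\begin{lemma}\label{lem:equations}
There are homomorphisms $e_1,\dots,e_n:W\to U$, an integer $L\geq0$, and constants $\alpha_{ijl}\in k$ for $i<j$ and $0\leq l\leq L$, such that
\[
 \Aff^n\to U,\qquad(\lambda_i)\mapsto\sum_ie_i([\lambda_i])
\]
is an isomorphism of schemes, and such that for all $i$ and all $x\in W(k)$,
\begin{equation}\label{eq:structure}
 e_i(Vx)=\sum_{j>i}\sum_{l=0}^Le_j([\alpha_{ijl}]F^lx).
\end{equation}
\end{lemma}

\begin{proof}
Choose smooth connected subgroups $U=U^1\supseteq\cdots\supseteq U^{n+1}=0$ with quotient maps $\pi_i:U^i\to U^i/U^{i+1}\cong\GG_a$. By (W2), the homomorphism $W\to\GG_a$, $x\mapsto x_0$, lifts successively to $U^i/U^{i+2}$, $U^i/U^{i+3}$, and so on. We obtain $e_i:W\to U^i$ with $\pi_ie_i(x)=x_0$. The morphism $\lambda\mapsto e_i([\lambda])$ is a section of $\pi_i$, so $U^i\cong\Aff^1\times U^{i+1}$ as a scheme. This gives the first claim.

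Let $\psi:W\to U^j$ be a homomorphism. By (W1), $\pi_j\psi(x)=\sum_l\alpha_lx_0^{p^l}$. Then $x\mapsto\psi(x)-\sum_le_j([\alpha_l]F^lx)$ is a homomorphism $W\to U^{j+1}$. Apply this repeatedly, starting from $e_i\circ V:W\to U^{i+1}$, to obtain \eqref{eq:structure}.
\end{proof}

Fix such a presentation of $U$. Given a finite local algebra $\Lambda$ and elements $c_1,\dots,c_n\in\mm_\Lambda$, put
\begin{equation}\label{eq:rho}
 \rho_i=[c_i^p]-\sum_{j>i}\sum_{l=0}^LV^l[\alpha_{ijl}c_j]\ \in\ \What(\mm_\Lambda).
\end{equation}

\begin{proposition}\label{prop:criterion}
Let $\Lambda$ be a filtered finite local algebra, let $A,B\subseteq\Lambda$ be subalgebras, and let $c_1,\dots,c_n\in\mm_\Lambda$. Suppose that
\begin{itemize}
\item[(i)] some adapted basis of $\mm_\Lambda$ is the disjoint union of a basis of $\mm_A$, a basis of $\mm_B$, and $c_1,\dots,c_n$;
\item[(ii)] $\rho_i\in\What(\mm_A)+\What(\mm_B)$ for all $i$.
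\end{itemize}
Then $J(\Lambda;A,B)\cong U$ as algebraic groups.
\end{proposition}

\begin{proof}
Write $J=J(\Lambda;A,B)$. By (i), Corollary \ref{cor:coordinates} and Lemma \ref{lem:equations}, there is an isomorphism of varieties
\[
 \varphi:U\to J,\qquad\sum_ie_i([\lambda_i])\mapsto\prod_iE(\lambda_ic_i).
\]
It suffices to show that $\varphi$ is a homomorphism on $k$-points. Consider the homomorphisms
\begin{align*}
 e:W(k)^n&\to U(k),&(x^{(i)})_i&\mapsto\textstyle\sum_ie_i(x^{(i)}),\\
 \Phi:W(k)^n&\to J(k),&(x^{(i)})_i&\mapsto\textstyle\prod_i\langle[c_i],x^{(i)}\rangle.
\end{align*}
For $x\in W(k)$, let $\Psi_i(x)\in W(k)^n$ have $j$th entry $0$ if $j<i$, $Vx$ if $j=i$, and $-\sum_l[\alpha_{ijl}]F^lx$ if $j>i$. Then $e(\Psi_i(x))=0$ by \eqref{eq:structure}. By \eqref{eq:adjoint}, $\Phi(\Psi_i(x))$ is the class of $\langle\rho_i,x\rangle$, which is trivial by (ii).

Every Witt vector has the form $[\lambda]+Vx$. So, by subtracting suitable values of $\Psi_1,\dots,\Psi_n$ in this order, any element of $W(k)^n$ can be brought to the form $([\lambda_1],\dots,[\lambda_n])$. This changes neither its image under $e$ nor its image under $\Phi$. On elements of this form, $\Phi$ agrees with $\varphi\circ e$ by \eqref{eq:teich}. Hence $\Phi=\varphi\circ e$ everywhere. As $e$ is surjective, $\varphi$ is a homomorphism.
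\end{proof}

\section{Construction of the subalgebras}\label{sec:construction}

We now produce algebras satisfying the hypotheses of Proposition \ref{prop:criterion}. Keep the integers $n$ and $L$ of Section \ref{sec:equations}. Choose positive integers $d_1,\dots,d_n$, all prime to $p$, with
\begin{equation}\label{eq:weights}
 d_{i+1}>p^{L+1}d_i,
\end{equation}
and put $D=d_n$. The integers $p^md_i$, for $m\geq0$ and $1\leq i\leq n$, are then pairwise distinct.

\subsection{The graded model}

\begin{definition}\label{def:model}
A \textbf{model of level $d$} consists of a weighted polynomial ring
\[
 P=k[c_1,\dots,c_n,x_1,\dots,x_s],
\]
where $c_i$ has weight $d_i$ and each $x_j$ has weight between $1$ and $d$, together with elements $y_j=x_j+\xi_j$, subject to the three conditions below. We write $S=k[x_1,\dots,x_s]$ and $T=k[y_1,\dots,y_s]$, and we write $C$ for the linear span of the $c_i$. A subscript on these spaces denotes the part of that weight.
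\begin{itemize}
\item[(M1)] Each $\xi_j$ is homogeneous of the same weight as $x_j$. It is a polynomial in the $c_i$ and in the variables $x_h$ of smaller weight than $x_j$.
\item[(M2)] $P_e=S_e\oplus T_e\oplus C_e$ for $1\leq e\leq d$.
\item[(M3)] For each pair $(i,l)$ with $l\geq0$ and $p^{l+1}d_i\leq d$, one of the variables $x_j$ of weight $p^{l+1}d_i$ is labelled $a_{i,l}$, and the corresponding $y_j$ is labelled $b_{i,l}$. In $W_{l+1}(P)$ they satisfy
\[
 (b_{i,0},\dots,b_{i,l})=(a_{i,0},\dots,a_{i,l})+[c_i^p].
\]
\end{itemize}
\end{definition}

The ring $k[c]=k[c_1,\dots,c_n]$ is a model of level $0$. Our goal is to raise the level one step at a time.

For the next three lemmas, fix $d\geq1$ and a model of level $d-1$. By (M1), $P$ is also a polynomial ring in the $c_i$ and the $y_j$. We work with differentials relative to $k[c]$, so that $\mathrm{d}c_i=0$. The free $P$-module $\Omega=\Omega^1_{P/k[c]}$ then has the two bases $(\mathrm{d}x_j)$ and $(\mathrm{d}y_j)$. We grade it so that $\mathrm{d}$ preserves weights, and put
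\[
 \Omega_S=\bigoplus_jS\,\mathrm{d}x_j,\qquad\Omega_T=\bigoplus_jT\,\mathrm{d}y_j.
\]

\begin{lemma}\label{lem:forms}
The intersection $\Omega_S\cap\Omega_T$ is zero in weight $d$.
\end{lemma}

\begin{proof}
Suppose that $\sum f_j\,\mathrm{d}x_j=\sum g_j\,\mathrm{d}y_j$ is nonzero of weight $d$, with $f_j\in S$ and $g_j\in T$. Among the indices $j$ with $(f_j,g_j)\neq(0,0)$, take one for which $x_j$ has the largest weight. By (M1), each $\mathrm{d}y_h-\mathrm{d}x_h$ involves only differentials of variables of smaller weight than $x_h$. So comparing coefficients of $\mathrm{d}x_j$ gives $f_j=g_j$. This element lies in $S_e\cap T_e$, where $e$ is $d$ minus the weight of $x_j$. Since $1\leq e\leq d-1$, it is zero by (M2), a contradiction.
\end{proof}

\begin{lemma}\label{lem:powers}
Let $f\in S_d$ and $g\in T_d$, and suppose that $f+g\in k[c]$. Then $f=g=0$ if $p\nmid d$. If $p\mid d$, then $f=u^p$ and $g=v^p$ with $u\in S_{d/p}$ and $v\in T_{d/p}$. Moreover $S_d\cap T_d=0$.
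\end{lemma}

\begin{proof}
We have $\mathrm{d}f=-\mathrm{d}g$, so both forms vanish by Lemma \ref{lem:forms}. Thus all partial derivatives of $f$ with respect to the $x_j$ vanish, and so do those of $g$ with respect to the $y_j$. As $k$ is perfect, $f$ and $g$ are $p$th powers in $S$ and $T$. This gives the first two claims. If $p\mid d$ and $f+g=0$, then $u=-v$ lies in $S_{d/p}\cap T_{d/p}$, which is zero by (M2). This gives the last.
\end{proof}

Suppose now that $d=p^{l+1}d_i$ with $l\geq0$. The variables $a_{i,0},\dots,a_{i,l-1}$ are already present. Define $\eta\in P_d$ by the equation
\begin{equation}\label{eq:eta}
 (b_{i,0},\dots,b_{i,l-1},\eta)=(a_{i,0},\dots,a_{i,l-1},0)+[c_i^p]
\end{equation}
in $W_{l+1}(P)$. At level $d$, condition (M3) forces $b_{i,l}=a_{i,l}+\eta$. The next lemma is what makes this compatible with (M2).

\begin{lemma}\label{lem:key}
If $d=d_i$, then $c_i\notin S_d+T_d$. If $d=p^{l+1}d_i$, then $\eta\notin S_d+T_d$.
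\end{lemma}

\begin{proof}
By Lemma \ref{lem:powers}, every element of $k[c]\cap(S_d+T_d)$ is a $p$th power in $P$. This proves the first claim.

Suppose that $\eta=f+g$ with $f\in S_d$ and $g\in T_d$. If $l=0$, then $\eta=c_i^p$, and Lemma \ref{lem:powers} gives $c_i=u+v\in S_{d_i}+T_{d_i}$. This contradicts (M2).

Now let $l\geq1$. The ghost component $\sum_{m\leq l}p^mX_m^{p^{l-m}}$ is an additive function of the Witt vector $X$. Differentiating over $\ZZ$ and dividing by $p^l$, we find that the form
\[
 \omega(X)=\mathrm{d}X_l+\theta(X),\qquad\theta(X)=\sum_{m=0}^{l-1}X_m^{p^{l-m}-1}\,\mathrm{d}X_m,
\]
satisfies $\omega(X+X')=\omega(X)+\omega(X')$. This is an identity with integer coefficients, so we may apply it to \eqref{eq:eta}. Since $\omega([c_i^p])=0$, we get
\[
 \mathrm{d}\eta+\theta(b)=\theta(a),
\]
where $a=(a_{i,0},\dots,a_{i,l-1})$ and $b=(b_{i,0},\dots,b_{i,l-1})$. Therefore
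\[
 \theta(a)-\mathrm{d}f=\theta(b)+\mathrm{d}g.
\]
The left side lies in $\Omega_S$, the right side lies in $\Omega_T$, and both have weight $d$. By Lemma \ref{lem:forms}, $\theta(a)=\mathrm{d}f$. In particular
\[
 \frac{\partial f}{\partial a_{i,0}}=a_{i,0}^{\,p^l-1}.
\]
This is impossible in characteristic $p$, because $l\geq1$.
\end{proof}

\begin{proposition}\label{prop:model}
Models of every level exist.
\end{proposition}

\begin{proof}
Take a model of level $d-1$. By Lemmas \ref{lem:powers} and \ref{lem:key}, the sum $S_d+T_d+C_d$ is direct. Choose a basis $\xi'_1,\dots,\xi'_t$ of a complement to it in the finite-dimensional space $P_d$. There is at most one pair $(i,l)$ with $d=p^{l+1}d_i$. If there is one, then $C_d=0$, and Lemma \ref{lem:key} allows us to take $\xi'_1=\eta$.

Adjoin variables $x'_1,\dots,x'_t$ of weight $d$, and put $y'_h=x'_h+\xi'_h$. Then (M1) holds, and nothing changes in weights below $d$. In weight $d$, the spaces $P_d$ and $S_d$ gain the span of the $x'_h$, and $T_d$ gains the span of the $x'_h+\xi'_h$. So (M2) holds in weight $d$ by the choice of the $\xi'_h$. If $d=p^{l+1}d_i$, we label $x'_1$ as $a_{i,l}$, and (M3) follows from \eqref{eq:eta}.
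\end{proof}

\subsection{Deforming the model}
The graded model does not depend on the constants $\alpha_{ijl}$. We bring them in by perturbing the elements $b_{i,l}$.

\begin{proposition}\label{prop:two}
For every smooth connected commutative unipotent group $U$, there are a finite local $k$-algebra $\Lambda$ and subalgebras $A,B\subseteq\Lambda$ with $A\cap B=k$ and $J(\Lambda;A,B)\cong U$.
\end{proposition}

\begin{proof}
If $U=0$, take $\Lambda=k$. Otherwise present $U$ as in Lemma \ref{lem:equations}, choose weights as in \eqref{eq:weights}, and take a model of level $D$. Let
\[
 \Lambda=P/P_{>D},
\]
filtered by the images $\Lambda^d$ of the ideals $P_{\geq d}$, and let $A$ be the image of $S$.

Let $a_i\in\What(\mm_A)$ have $l$th component $a_{i,l}$ if $p^{l+1}d_i\leq D$, and $0$ otherwise. With $\rho_i$ as in \eqref{eq:rho}, define
\[
 \beta_i=a_i+\rho_i=(a_i+[c_i^p])-\sum_{j>i}\sum_{l=0}^LV^l[\alpha_{ijl}c_j].
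\]
We claim that the components of $\beta_i$ satisfy
\begin{equation}\label{eq:leading}
\begin{aligned}
 \beta_{i,l}&\equiv b_{i,l}\pmod{\Lambda^{p^{l+1}d_i+1}}&&\text{if }p^{l+1}d_i\leq D,\\
 \beta_{i,l}&=0&&\text{if }p^{l+1}d_i>D.
\end{aligned}
\end{equation}
Indeed, the $l$th component of $a_i+[c_i^p]$ is homogeneous of weight $p^{l+1}d_i$. So it is zero in the second case, and it is $b_{i,l}$ in the first case by (M3). By \eqref{eq:weights}, each vector that is subtracted has its $m$th component in $\Lambda^{p^{m+1}d_i+1}$, for every $m$. Since the polynomials defining Witt vector subtraction are homogeneous, subtracting such a vector changes the $l$th component only by an element of $\Lambda^{p^{l+1}d_i+1}$. This proves \eqref{eq:leading}.

Put $\tilde y_j=\beta_{i,l}$ if $y_j$ is labelled $b_{i,l}$, and $\tilde y_j=y_j$ if $y_j$ has no label. Let $B\subseteq\Lambda$ be the subalgebra generated by the $\tilde y_j$. By \eqref{eq:leading}, $\beta_i\in\What(\mm_B)$. As $\rho_i=\beta_i-a_i$, hypothesis (ii) of Proposition \ref{prop:criterion} holds.

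It remains to check hypothesis (i). By (M2), the $c_i$ together with the monomials in the $x_j$ and the monomials in the $y_j$ of weights $1,\dots,D$ form a homogeneous basis of $\mm_\Lambda$. By \eqref{eq:leading}, a monomial of weight $e$ in the $\tilde y_j$ is congruent modulo $\Lambda^{e+1}$ to the same monomial in the $y_j$. Hence replacing each $y_j$ by $\tilde y_j$ gives an adapted basis of $\mm_\Lambda$. Monomials of weight greater than $D$ in the $x_j$ or in the $\tilde y_j$ vanish, so the two families of monomials in this basis span $\mm_A$ and $\mm_B$.

Thus (i) holds, and the result follows from Proposition \ref{prop:criterion} and Corollary \ref{cor:coordinates}.
\end{proof}

\begin{theorem}\label{thm:realization}
Let $k$ be algebraically closed of any characteristic, and let $G$ be a smooth connected commutative affine group over $k$. Then $G\cong\Pic^0_X$ for an irreducible Cohen--Macaulay curve $X$ with $H^0(X,\OO_X)=k$. If $G$ is unipotent, one may take $X_{\mathrm{red}}=\PP^1$.
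\end{theorem}

\begin{proof}
Write $G=\GG_m^t\times U$ with $U$ unipotent. Let $Y$ be obtained from $\PP^1$ by gluing $t$ disjoint pairs of points into nodes, so that $\Pic^0_Y\cong\GG_m^t$. In positive characteristic, take $\Lambda$, $A$, $B$ from Proposition \ref{prop:two}. In characteristic zero $U\cong\GG_a^n$, and we take $A=B=k$ and $\Lambda=k\oplus k^n$ with $\mm_\Lambda^2=0$. In both cases $X=X_Y(\Lambda;A,B)$ has the required properties, by Proposition \ref{prop:curve}.
\end{proof}

\section{Jacobians of reduced curves}\label{sec:reduced}

\subsection{The quotient by one subalgebra}
Let $A$ be a subalgebra of a finite local algebra $\Lambda$. The map $f\mapsto f^p$ induces a nilpotent $p$-linear operator $F$ on $\Delta=\mm_\Lambda/\mm_A$. Since $k$ is perfect, the kernels and images of the powers of $F$ are subspaces.

\begin{proposition}\label{prop:one}
Let $r_j$ be the rank of $F^j$ on $\Delta$. Then
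\[
 \Gamma(\Lambda)/\Gamma(A)\cong\prod_{m\geq1}W_m^{\,r_{m-1}-2r_m+r_{m+1}}.
\]
\end{proposition}

\begin{proof}
We first choose a Jordan basis. Let $K=\ker F$, and let $\Delta^d$ be the image of $\mm_\Lambda^d$ in $\Delta$. The space $K$ carries the two filtrations $K\cap F^j\Delta$ and $K\cap\Delta^d$. Any two filtrations of a finite-dimensional space have a common adapted basis; let $g_1,\dots,g_s$ be one.

Let $m_a$ be the largest integer with $g_a\in F^{m_a-1}\Delta$. Choose $f_a\in\mm_\Lambda$ whose class $\bar f_a$ satisfies $F^{m_a-1}\bar f_a=g_a$. For each $j$, the map $F^j$ is a semilinear bijection from $\ker F^{j+1}/\ker F^j$ to $K\cap F^j\Delta$. So the elements $F^{m_a-1-j}\bar f_a$ with $m_a>j$ form a basis of $\ker F^{j+1}/\ker F^j$. It follows that
\begin{equation}\label{eq:jordan}
 \{F^l\bar f_a:1\leq a\leq s,\ 0\leq l<m_a\}
\end{equation}
is a basis of $\Delta$, and that $r_j=\sum_a\max(m_a-j,0)$. Thus $r_{m-1}-2r_m+r_{m+1}$ is the number of $a$ with $m_a=m$.

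Write $Q=\Gamma(\Lambda)/\Gamma(A)$. For $l\geq m_a$ we have $f_a^{p^l}\in\mm_A$. Hence, by \eqref{eq:teich}, the morphism
\[
 \varphi:\prod_aW_{m_a}\to Q,\qquad(x^{(a)})_a\mapsto\prod_a\prod_{l<m_a}E(x^{(a)}_lf_a^{p^l})
\]
is a homomorphism. Its differential carries the standard basis to the basis \eqref{eq:jordan} of $\Lie Q=\Delta$. So $\varphi$ is an \'etale isogeny, and its kernel is a finite constant $p$-group. It suffices to show that the kernel has no element of order $p$.

An element of order $p$ has the form $(V^{m_a-1}[\lambda_a])_a$, with $\lambda_a\in k$ not all zero. It lies in the kernel if and only if
\begin{equation}\label{eq:kernel}
 \prod_aE(\lambda_ah_a)\in1+\mm_A,\qquad h_a=f_a^{p^{m_a-1}}.
\end{equation}
Let $o_a$ be the largest integer with $g_a\in\Delta^{o_a}$. Since $h_a$ represents $g_a$, we can write $h_a=h'_a+h''_a$ with $h'_a\in\mm_\Lambda^{o_a}$ and $h''_a\in\mm_A$. For $u,v\in\mm_\Lambda$ we have $E(u+v)-E(v)\in u(1+\mm_\Lambda)$. Therefore
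\[
 E(\lambda_ah_a)\,E(\lambda_ah''_a)^{-1}\equiv1+\lambda_ah'_a\pmod{\mm_\Lambda^{o_a+1}}.
\]
Let $d$ be the least $o_a$ with $\lambda_a\neq0$. As $E(\lambda_ah''_a)\in1+\mm_A$, condition \eqref{eq:kernel} implies
\[
 \sum_{a:\,o_a=d}\lambda_ah'_a\in\mm_A+\mm_\Lambda^{d+1},
 \qquad\text{that is,}\qquad
 \sum_{a:\,o_a=d}\lambda_ag_a\in K\cap\Delta^{d+1}.
\]
But $K\cap\Delta^{d+1}$ is spanned by the $g_a$ with $o_a>d$. This contradicts the linear independence of the $g_a$.
\end{proof}

\begin{theorem}\label{thm:reduced}
Let $X$ be a reduced curve, and let $r_j$ be the rank of $F^j$ on $\Delta(X)$. Then
\[
 U(X)\cong\prod_{m\geq1}W_m^{\,r_{m-1}-2r_m+r_{m+1}}.
\]
\end{theorem}

\begin{proof}
The map $\Pic^0_X\to\Pic^0_{X^{\sn}}$ is surjective, and its target is an extension of an abelian variety by a torus \cite[\S9.2, Propositions 9 and 10]{blr}. We compute its kernel.

The map $X^{\sn}\to X$ is a homeomorphism. Let $\cc$ be its conductor, the largest ideal of $\OO_{X^{\sn}}$ contained in $\OO_X$. For each of the finitely many points $z\in V(\cc)$ we have finite local algebras
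\[
 A_z=\OO_{X,z}/\cc_z\ \subseteq\ \Lambda_z=\OO_{X^{\sn},z}/\cc_z.
\]
Let $R$ be a $k$-algebra. The cokernel of $\OO_{X_R}^\times\to\OO_{X^{\sn}_R}^\times$ can be computed modulo $\cc$, and its group of global sections is $\prod_z(\Gamma(\Lambda_z)/\Gamma(A_z))(R)$. The schemes $X_R$ and $X^{\sn}_R$ have the same global functions, because $X$ and $X^{\sn}$ are reduced and have the same connected components. So the long exact sequence shows that the kernel of $\Pic_X\to\Pic_{X^{\sn}}$ is
\[
 \prod_z\Gamma(\Lambda_z)/\Gamma(A_z).
\]
This group is smooth, connected and unipotent, so it is $U(X)$. Since $\Delta(X)=\bigoplus_z\mm_{\Lambda_z}/\mm_{A_z}$, the result follows from Proposition \ref{prop:one}.
\end{proof}

\subsection{Bounds on the Witt factors}
It is convenient to have the monomial curves at hand.

\begin{example}\label{ex:monomial}
Let $H$ be a numerical semigroup, and let $X_H$ be the curve $\Spec k[t^h:h\in H]$ completed by a smooth point at infinity. Then $X_H^{\sn}=\PP^1$, and $\Delta(X_H)$ has the basis $t^e$, $e\notin H$. By Theorem \ref{thm:reduced},
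\[
 \Pic^0_{X_H}\cong\prod_{e\notin H,\ p\nmid e}W_{m(e)},\qquad m(e)=\min\{m:p^me\in H\}.
\]
\end{example}

\begin{theorem}\label{thm:bound}
Let $X$ be a reduced curve, let $n\geq1$, and suppose that $r_n>0$. Then
\[
 (p^n-1)\,r_n\leq2(\dim U(X)-1).
\]
The least value of $\dim U(X)$, among reduced curves for which $W_{n+1}$ is a factor of $U(X)$, is $\lfloor p^n/2\rfloor+1$.
\end{theorem}

\begin{proof}
Put $q=p^n$. The numbers $r_n$ and $r_0=\dim U(X)$ are sums over the singular points, so it suffices to prove the inequality for a single point with $r_n>0$. Let $\mm$ be the maximal ideal of its completed local ring. For a set $I$ of branches, let $\nn_I=\prod_{i\in I}t_ik[[t_i]]$, and let $\nn$ be this ideal for the set of all branches. Then $\Delta=\nn/\mm$.

The space $F^n\Delta$ is spanned by the classes of the monomials $t_i^{qj}$ with $j\geq1$. Choose $r_n$ of them that form a basis. Let $I$ be the set of branches on which they lie, and let $b=\#I$, so that $b\leq r_n$. Consider the algebras
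\[
 R=k\oplus(\mm\cap\nn_I)\ \subseteq\ \widetilde R=\prod_{i\in I}k[[t_i]].
\]
Since $\nn_I/(\mm\cap\nn_I)$ embeds in $\Delta$, the codimension $\delta$ of $R$ in $\widetilde R$ is at most $r_0+b-1$.

Let $\cc=\prod_it_i^{\gamma_i}k[[t_i]]$ be the conductor of $R$ in $\widetilde R$, and let $\gamma=\sum\gamma_i$. If $s$ of the chosen monomials lie on the branch $i$, then one of them has exponent at least $qs$. It does not belong to $R$, so $\gamma_i\geq qs+1$. Hence $\gamma\geq qr_n+b$.

We also have the classical inequality $\gamma\leq2\delta$, whose proof we recall. No $t_i^{\gamma_i-1}$ lies in $R$, so there is a linear form $\ell$ on $\widetilde R/\cc$ that vanishes on $R/\cc$ and on none of these monomials. Every nonzero ideal of $\widetilde R/\cc$ contains one of them, so the bilinear form $\ell(uv)$ is nondegenerate. The subspace $R/\cc$ is isotropic, whence $\gamma-\delta\leq\gamma/2$.

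Altogether $qr_n+b\leq2(r_0+b-1)$, and so $(q-1)r_n\leq qr_n-b\leq2(r_0-1)$.

If $W_{n+1}$ is a factor of $U(X)$, then $r_n\geq1$. Thus $r_0\geq(q+1)/2$, that is, $r_0\geq\lfloor q/2\rfloor+1$. Conversely, let $H$ consist of $0$ and all integers greater than $q/2$ other than $q$. It is a numerical semigroup with $\lfloor q/2\rfloor+1$ gaps, and $m(1)=n+1$ in the notation of Example \ref{ex:monomial}.
\end{proof}

\section{Some computations in low genus}\label{sec:examples}

We end with three examples. The first shows that the Witt groups themselves usually require nilpotents.

\begin{example}
Suppose that $W_m$, with $m\geq2$, is the Jacobian of a reduced curve. Theorem \ref{thm:bound} gives $p^{m-1}\leq2m-1$, so $(p,m)$ is one of $(2,2)$, $(2,3)$ and $(3,2)$; compare \cite{brion}. By Example \ref{ex:monomial} these cases occur, for the semigroups $\langle3,4,5\rangle$, $\langle3,5,7\rangle$ and $\langle2,5\rangle$ respectively. By Theorem \ref{thm:realization}, every $W_m$ is the Jacobian of a thickening of $\PP^1$.
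\end{example}

The second shows that the value semigroup of a branch does not determine its contribution to the Jacobian.

\begin{example}
Let $p=2$. For $\lambda\in k$, let $X_\lambda$ be a rational curve whose only singularity has completed local ring
\[
 k+k(t^2+\lambda t^3)+t^4k[[t]].
\]
The value semigroup is $\langle2,5\rangle$ for every $\lambda$. The space $\Delta(X_\lambda)$ has the basis $t,t^3$, with $Ft=\lambda t^3$ and $Ft^3=0$. So the Jacobian is $W_2$ if $\lambda\neq0$, and $\GG_a^2$ if $\lambda=0$.
\end{example}

The last is a Jacobian that is not a product of Witt groups.

\begin{example}
Let $p=2$. Give $c,x,u,v$ the weights $1,2,3,3$, and let $\Lambda$ be the quotient of $k[c,x,u,v]$ by $cu$, $cv$ and all monomials of weight greater than $4$. Put $y=x+c^2$, and consider the subalgebras
\[
 A=k[x,u,v],\qquad B=k[y,\ u+c^3,\ v+cx]
\]
of $\Lambda$. Here $x$ kills the class of $c^2$, and $u$ and $v$ kill the unwanted classes $c^3$ and $cx$. The following table is a homogeneous basis of $\mm_\Lambda$.
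\begin{center}
\begin{tabular}{cccc}
\toprule
weight&$\mm_A$&$\mm_B$&remaining\\
\midrule
$1$&&&$c$\\
$2$&$x$&$x+c^2$&\\
$3$&$u,\ v$&$u+c^3,\ v+cx$&\\
$4$&$x^2$&$x^2+c^4$&$c^2x$\\
\bottomrule
\end{tabular}
\end{center}
By Corollary \ref{cor:coordinates} with $\epsilon(t)=1+t$, the map $(\lambda,\mu)\mapsto(1+\lambda c)(1+\mu c^2x)$ gives coordinates on $J=J(\Lambda;A,B)$. The square of this element is $1+\lambda^2c^2$. In $\Lambda$ we have
\[
 (1+\lambda^2x)(1+\lambda^2y)=(1+\lambda^2c^2)(1+\lambda^4x^2)(1+\lambda^4c^2x),
\]
so multiplication by $2$ on $J$ is $(\lambda,\mu)\mapsto(0,\lambda^4)$. Its kernel is a line of multiplicity four, as for the group $U_1$ of Example \ref{ex:Ul}. Hence $X_{\PP^1}(\Lambda;A,B)$ is a curve of arithmetic genus two and multiplicity eleven whose Jacobian is neither $W_2$ nor $\GG_a^2$. By Theorem \ref{thm:reduced}, no reduced curve has this Jacobian.
\end{example}

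\section*{Index of notation}

\begin{center}
\small
\begin{tabular}{lp{0.58\textwidth}l}
\toprule
Symbol&Meaning&Defined\\
\midrule
$U(X)$&Unipotent part of the Jacobian of $X$.&\S1\\
$\Delta(X)$, $r_j$&Sections of $\OO_{X^{\sn}}/\OO_X$; rank of $F^j$ on them.&\S1\\
$\Gamma(\Lambda)$&The algebraic group $1+\mm_\Lambda$.&Def.~\ref{def:J}\\
$J(\Lambda;A,B)$&The quotient $\Gamma(\Lambda)/\Gamma(A)\Gamma(B)$.&Def.~\ref{def:J}\\
$\What(\mm_\Lambda)$&Witt vectors over $\mm_\Lambda$ with finite support.&\S\ref{ssec:pairing}\\
$E$, $\langle w,x\rangle$&Artin--Hasse series and pairing.&\S\ref{ssec:pairing}\\
$X_Y(\Lambda;A,B)$&Thickening of $Y$ attached to $A,B\subseteq\Lambda$.&Def.~\ref{def:curve}\\
$\alpha_{ijl}$, $\rho_i$&Structure constants of $U$; the associated Witt vectors.&\eqref{eq:structure}, \eqref{eq:rho}\\
$P$, $S$, $T$, $C$&A model, its two subalgebras, and the span of the $c_i$.&Def.~\ref{def:model}\\
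\bottomrule
\end{tabular}
\end{center}

\end{document}
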